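\documentclass[12pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{$k$-strong orientations of semicomplete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou, Bang-Jensen, Zhou and Yan showed that a $(2k-1)$-arc-strong semicomplete digraph of order at least $2k+1$ has a spanning $k$-arc-strong tournament. The same statement for vertex-connectivity was conjectured by Bang-Jensen and Jord\'an in 2010. We prove their conjecture for all $k$, in a stronger form: a semicomplete digraph of order at least $2k+1$ with all indegrees and outdegrees at least $2k-1$ has a spanning $k$-strong tournament if and only if it is $k$-strong. The same equivalence holds for arc-connectivity. For $k\ge2$, neither the order nor the degree can be lowered. The proof combines uncrossing with sequences of arc reversals.
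\end{abstract}

\section{Introduction}

An {\bf orientation} of a digraph $D$ is obtained by deleting one arc from each directed $2$-cycle of $D$. A digraph is {\bf semicomplete} if any two of its vertices are adjacent, so its orientations are its spanning {\bf tournaments}. A digraph is {\bf $k$-arc-strong} if deleting fewer than $k$ arcs always leaves it strongly connected. It is {\bf $k$-strong} if it has more than $k$ vertices and deleting fewer than $k$ vertices always leaves it strongly connected. We write $\delta^0(D)$ for the least of all indegrees and outdegrees of $D$.

Nash-Williams \cite{NW} proved that $2k$-edge-connected graphs have $k$-arc-strong orientations, and Jackson \cite{Jackson} extended this to $2k$-arc-strong digraphs. The vertex version is open already for $k=2$.

\begin{conjecture}[Jackson and Thomassen \cite{Thomassen}]\label{conj:JT}
Each $2k$-strong digraph has a $k$-strong orientation.
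\end{conjecture}

For semicomplete digraphs a sharper bound was proposed.

\begin{conjecture}[Bang-Jensen and Jord\'an \cite{BJJ10}]\label{conj:BJJ}
If $D$ is semicomplete, $(2k-1)$-strong and of order at least $2k+1$, then $D$ has a spanning $k$-strong tournament.
\end{conjecture}

Bang-Jensen and Jord\'an \cite{BJJ10} settled the case $k=2$, and Wang, Qi and Yan \cite{WQY} settled the case $k=3$ for order at least nine. For general $k$, the best known sufficient connectivity has been $3k-2$. This is due to Guo \cite{Guo}, whose theorem covers locally semicomplete digraphs. See \cite{BJW,ZBZY2} for recent work on Conjecture~\ref{conj:JT} in other dense classes. As evidence for Conjecture~\ref{conj:BJJ}, Zhou, Bang-Jensen, Zhou and Yan proved its arc version.

\begin{theorem}\cite{ZBZY}\label{thm:source}
If $D$ is semicomplete, $(2k-1)$-arc-strong and of order at least $2k+1$, then $D$ has a spanning $k$-arc-strong tournament.
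\end{theorem}

Our main result is the vertex version. It also shows that the bound $2k-1$ is needed only for the degrees. For the connectivity, the obviously necessary value $k$ is enough.

\begin{theorem}\label{thm:main}
Let $k\ge1$, and let $D$ be a $k$-strong semicomplete digraph of order at least $2k+1$ with $\delta^0(D)\ge2k-1$. Then $D$ has a spanning $k$-strong tournament.
\end{theorem}

Since an $r$-strong digraph has $\delta^0\ge r$ and more than $r$ vertices, we obtain the following.

\begin{corollary}
Conjecture~\ref{conj:BJJ} is true for every $k$, and Conjecture~\ref{conj:JT} is true for semicomplete digraphs.
\end{corollary}

The hypothesis of Theorem~\ref{thm:source} can be weakened in the same way. This can also be extracted from the estimates in \cite{ZBZY}, which rest on Frank's orientation theorem. We include a short direct proof.

\begin{theorem}\label{thm:arc}
Let $k\ge1$, and let $D$ be a $k$-arc-strong semicomplete digraph of order at least $2k+1$ with $\delta^0(D)\ge2k-1$. Then $D$ has a spanning $k$-arc-strong tournament.
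\end{theorem}

\begin{remark}
The order cannot be lowered in either theorem. The complete digraph of order $2k$ satisfies the other hypotheses, but a tournament of that order has average outdegree less than $k$.
\end{remark}

\begin{remark}
For $k\ge2$ the degree cannot be lowered either. Bang-Jensen and Jord\'an \cite{BJJ10} constructed arbitrarily large $(2k-2)$-strong semicomplete digraphs in which every spanning tournament has a vertex of outdegree less than $k$; see also \cite{ZBZY}.
\end{remark}

To prove Theorem~\ref{thm:main}, we take a spanning tournament with $\delta^0\ge k$ that needs as few extra arcs of $D$ as possible to become $k$-strong. One extra arc can be moved from vertex to vertex by reversing arcs. If it can never be dropped, then too many vertices have small outdegree.

Several ingredients have earlier sources. We uncross pairs of sets as Frank and Jord\'an do \cite{FJ}. Parts (b) and (c) of Lemma~\ref{lem:uncross} are in the spirit of the work on critical arcs by Mader \cite{Mader} and by Bang-Jensen and Jord\'an \cite{BJJ98}. Correcting degrees by reversing paths is classical (cf.\ \cite{Hakimi}). The link between degrees and arc-connectivity under reversals in tournaments was studied by Bang-Jensen and Yeo \cite{BJY}.

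\section{Terminology and preliminaries}

Fix $k\ge1$. All digraphs below have the same vertex set $V$, of size $n\ge2k+1$, and have no loops or parallel arcs. For a set $F$ of arcs, $H+F$ has arc set $A(H)\cup F$. The {\bf converse} of $H$ is obtained by reversing all arcs. We write $d_H^+(X)$ for the number of arcs leaving $X$. We abbreviate $X\cup\{v\}$ to $X+v$, $X\setminus\{v\}$ to $X-v$, and $\sum_{v\in X}f(v)$ to $f(X)$ for a weight function $f$.

Let $T$ be a spanning tournament of $D$. An arc $uv$ of $T$, also written $u\to v$, is {\bf reversible} if $vu\in A(D)$, and {\bf fixed} otherwise. A set $X$ is a {\bf module} of $T$ if each vertex outside $X$ dominates all of $X$ or is dominated by all of $X$. For every $X\subseteq V$,
\begin{equation}\label{eq:score}
\sum_{v\in X}d_T^+(v)=\binom{|X|}2+d_T^+(X).
\end{equation}
Put $\Phi(T)=\sum_v d_T^+(v)^2$, which also equals $\sum_v d_T^-(v)^2$. If $d_T^+(u)\ge d_T^+(v)+2$, then reversing a $(u,v)$-path decreases $\Phi$ and does not decrease $\delta^0$.

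Let $X,Y$ be disjoint nonempty sets. The {\bf size} of $(X,Y)$ is $|X|+|Y|$, and an arc {\bf crosses} $(X,Y)$ if it goes from $X$ to $Y$. A {\bf cut} of $H$ is such a pair that has size at least $n-k+1$ and is crossed by no arc of $H$. Thus $H$ is $k$-strong if and only if it has no cut. We call $H$ {\bf good} if it has no cut $(X,Y)$ with $|X|\ge2$.

If $H$ is $k$-strong, a {\bf witness} for an arc $e$ of $H$ is a cut of $H-e$. It is crossed by $e$ and by no other arc of $H$. Its size is exactly $n-k+1$, since otherwise removing a suitable end of $e$ would give a cut of $H$.

\begin{lemma}\label{lem:cut}
If $(X,Y)$ is a cut of a tournament $T$, then
\[
\sum_{v\in X}d_T^+(v)\le\binom{|X|}2+(k-1)|X|,
\]
and equality implies that $X$ is a module. In particular, if $\delta^0(T)\ge k$, then $|X|,|Y|\ge3$, and a side with three vertices is a module.
\end{lemma}

\begin{proof}
All arcs leaving $X$ end in $V\setminus(X\cup Y)$, which has at most $k-1$ vertices. Now use \eqref{eq:score}. The statements about $Y$ follow by taking the converse.
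\end{proof}

\begin{lemma}\label{lem:uncross}
Let $H$ be $k$-strong, and let $(X,Y)$ and $(X',Y')$ be witnesses for arcs $e$ and $e'$.
\begin{enumerate}
\item[(a)] If $e=e'$, then $(X\cap X',Y\cup Y')$ and $(X\cup X',Y\cap Y')$ are witnesses for $e$.
\item[(b)] If $e\ne e'$ have a common head $v$ with $d_H^-(v)>k$, then $X\cap X'=\varnothing$. If $e\ne e'$ have a common tail $u$ with $d_H^+(u)>k$, then $Y\cap Y'=\varnothing$.
\item[(c)] If $H$ is semicomplete, $e=uv$ and $e'=vu$, then $|X|+|X'|\le k+1$ or $|Y|+|Y'|\le k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=|X\cap X'|+|Y\cup Y'|$ and $q=|X\cup X'|+|Y\cap Y'|$, so that $p+q=2(n-k+1)$.

(a) Only $e$ crosses the two new pairs. Hence $p,q\le n-k+1$, and equality holds.

(b) We prove the first statement; the second is its converse. Neither tail lies in $X\cap X'$. If this set is nonempty, then $p\le n-k$, so $q\ge n-k+2$. No arc goes from $X\cup X'$ to $(Y\cap Y')-v$. Therefore $Y\cap Y'=\{v\}$ and $|X\cup X'|\ge n-k+1$. Since $v$ has only two in-neighbours in $X\cup X'$, we get $d_H^-(v)\le k$, a contradiction.

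(c) Each vertex of $X\cap Y'$ is adjacent to each vertex of $Y\cap X'$, so these sets are $\{u\}$ and $\{v\}$. Hence $|X\cup X'|+|Y\cup Y'|\le n+2$. By symmetry assume $p\ge n-k+1$. No arc goes from $X\cap X'$ to $Y\cup Y'$, so $X\cap X'=\varnothing$. Thus $|X|+|X'|\le n+2-p\le k+1$.
\end{proof}

By (a), an arc $e$ that has a witness has two extreme witnesses $(X_*(e),Y^*(e))$ and $(X^*(e),Y_*(e))$. Every witness $(X,Y)$ for $e$ satisfies $X_*(e)\subseteq X\subseteq X^*(e)$ and $Y_*(e)\subseteq Y\subseteq Y^*(e)$.

\begin{lemma}\label{lem:degree}
Let $D$ be semicomplete and $k$-arc-strong with $\delta^0(D)\ge2k-1$. A spanning tournament $T$ of $D$ that minimizes $\Phi$ has $\delta^0(T)\ge k$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $d_T^+(x)<k$. Let $U$ be the set of vertices that reach $x$ along reversible arcs, and put $m=|U|$. By minimality, all vertices of $U$ have outdegree at most $k$. Every arc of $D$ leaving $U$ belongs to $T$, so \eqref{eq:score} gives $d_D^+(U)<m(2k+1-m)/2$. Hence $m\le2k$. If $m=2k$, then $d_D^+(U)<k$, which is impossible. If $m\le2k-1$, the degree condition gives $d_D^+(U)\ge m(2k-m)\ge m(2k+1-m)/2$, again a contradiction.
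\end{proof}

\begin{lemma}\label{lem:arc}
Let $T$ be a spanning tournament of a $k$-arc-strong digraph $H$, with $\delta^0(T)\ge k$. If $T$ is not $k$-arc-strong, then some $pq\in A(H)\setminus A(T)$ satisfies $d_T^+(q)\ge d_T^+(p)+2$.
\end{lemma}

\begin{proof}
Among the nonempty proper sets minimizing $d_T^+$, let $U$ be smallest, and put $m=|U|$. Then $d_T^+(U)<k$, so $2\le m\le n-2$ and some $pq\in A(H)\setminus A(T)$ leaves $U$. By \eqref{eq:score}, the inequality $d_T^+(U-p)>d_T^+(U)$ gives $d_T^+(p)\le m-2$, and $d_T^+(U+q)\ge d_T^+(U)$ gives $d_T^+(q)\ge m$.
\end{proof}

\begin{lemma}\label{lem:small}
Theorem~\ref{thm:main} holds when $k\ge3$ and $n=2k+1$.
\end{lemma}

\begin{proof}
Let $Q$ be the tournament on $\mathbb Z_n$ in which $i\to i+1,\ldots,i+k$. A set whose cyclic gaps are all at most $k$ is the vertex set of a directed cycle of $Q$. In particular, $Q$ is $k$-strong.

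Since $\delta^0(D)\ge n-2$, the arcs of $D$ that lie in no $2$-cycle form vertex-disjoint directed paths and cycles. It suffices to embed these in $Q$. There are at most $m=\lfloor n/3\rfloor$ cycles. The triples $\{i,i+m,i+2m\}$ with $1\le i\le m$ are disjoint, and their gaps are at most $n-2m\le k$. Give each cycle its own triple, and add unused vertices to reach its length. The vertices left over have a Hamiltonian path in $Q$, which we split into the required paths.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $D$ satisfy the hypothesis, and put $t=n-2k$. Witnesses have size $k+t+1$. Each vertex is the tail of at most $t$ fixed arcs and the head of at most $t$ fixed arcs.

Call $(T,F)$ {\bf admissible} if $T$ is a spanning tournament of $D$ with $\delta^0(T)\ge k$, $F\subseteq A(D)$, and $T+F$ is $k$-strong. Such pairs exist by Lemma~\ref{lem:degree}. An admissible pair is {\bf optimal} if $|F|$ is minimum. We suppose that this minimum is positive and derive a contradiction.

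Claims~\ref{clm:short} and~\ref{clm:start} select an extra arc. Claims~\ref{clm:move} and~\ref{clm:descent} move it until its only purpose is to raise the outdegree of one vertex to $k$. We then count separately for $t\le k+1$ and for $t\ge k+2$.

If $(T,F)$ is optimal, then $F\cap A(T)=\varnothing$, and every $e\in F$ has a witness in $T+F$. Both sides of such a witness have at least three vertices, by Lemma~\ref{lem:cut}. Call $e$ {\bf short} if $|X^*(e)|\le k$ or $|Y^*(e)|\le k$.

\begin{claim}\label{clm:short}
For some optimal pair $(T,F)$, the set $F$ contains a short arc. If $t\ge k$, then for every optimal pair all arcs of $F$ are short.
\end{claim}

\begin{proof}
Let $(T,F)$ be optimal, and suppose that $e=uv\in F$ is not short. In $T$, the vertex $v$ dominates $X^*(e)$, and $Y^*(e)$ dominates $u$. So $d_T^+(v),d_T^-(u)>k$. Reversing $vu$ in $T$ and replacing $uv$ by $vu$ in $F$ therefore gives an optimal pair with the same union. In particular, $vu$ has a witness.

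Let $(X,Y)$ be any witness for $vu$. Applying Lemma~\ref{lem:uncross}(c) to it and to each extreme witness for $e$ gives $|X|,|Y|\le k$. Thus $vu$ is short, and $k+t+1\le2k$.
\end{proof}

It follows that $k\ge3$, and so $t\ge2$ by Lemma~\ref{lem:small}.

\begin{claim}\label{clm:start}
After possibly passing to the converse, there are an optimal pair $(T_0,F_0)$, an arc $e\in F_0$ and a vertex $x_0\in X_*(e)$ such that $d_{T_0}^-(x_0)>k$ and
\begin{equation}\label{eq:start}
|X^*(e)|\le k-2\qquad\text{or}\qquad |X^*(e)|\le\min\{k,|Y^*(e)|\}.
\end{equation}
If $t\ge k+2$, then the optimal pair and $e$ can be prescribed, and any $x_0\in X_*(e)$ can be used.
\end{claim}

\begin{proof}
Take an optimal pair $(T_0,F_0)$ and a short arc $e\in F_0$. We omit $e$ from the notation for its witnesses. Degrees and neighbourhoods refer to $T_0$. We may assume $|X^*|\le|Y^*|$, which gives \eqref{eq:start}. If $t\ge k+2$, then $|Y^*|>k$, so all vertices of $X_*$ have indegree greater than $k$.

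In general we are done unless all vertices of $X_*$ have indegree $k$, and hence outdegree $k+t-1$. In that case Lemma~\ref{lem:cut} gives $a:=|X_*|\ge2t+1$, so $|Y^*|\le k-t\le k-2$. Taking the converse, we are done unless all vertices of $Y_*$ have outdegree $k$. Assume this too. Then $b:=|Y_*|\ge2t+1$ and $|X^*|\le k-2$.

Choose $u\in X_*$ with at least $(a-1)/2$ in-neighbours in $X_*$. Choose $v\in Y_*$ with at least $(b-1)/2$ out-neighbours in $Y_*$. Each of these neighbours $p$ satisfies $v\to p\to u$. Since $v\to u$,
\[
|\{w:u\to w\to v\}|=|\{p:v\to p\to u\}|+d^+(u)-d^+(v)+1\ge\frac{a+b-2}2+t.
\]
So for at least $(a-t-1)/2+(b-t-1)/2$ vertices $w$, both $uw$ and $wv$ are reversible arcs. As $t\ge2$, each such $w$ has $d^-(w)>k$ or $d^+(w)>k$. Our assumptions are now symmetric under taking the converse, so we may assume that
\[
W=\{w:\ uw\text{ is a reversible arc of }T_0,\ d^-(w)>k\}
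\]
has at least $(a-t-1)/2$ vertices. For $w\in W$, let $T^w$ be $T_0$ with $uw$ reversed. Then $\delta^0(T^w)\ge k$.

Fewer than $2k-1$ vertices other than $u$ lie outside $Y_*$. Hence $D$ has an arc $e'$ from $u$ to $Y_*$. Put $F=F_0-e$. The digraph $H=T_0+F+e'$ is $k$-strong, and $(X_*,Y^*)$ is a witness for $e'$.

Suppose that every $uw$ with $w\in W$ has a witness $(X_w,Y_w)$ in $H$. This is a cut of $T^w$, so $|Y_w|\ge3$. By Lemma~\ref{lem:uncross}(b), the sets $Y_w-w$ are disjoint subsets of $N^-(u)\setminus Y^*$, which has $a-t-1$ vertices. They must therefore cover it, and each $Y_w$ has three vertices. Thus some $Y_w$ contains an in-neighbour $p\in X_*$ of $u$. We use this to contradict Lemma~\ref{lem:cut}. The count above shows that at least $(a-t-1)/2$ members of $W$ dominate $v$. As $|W|=(a-t-1)/2$, all of them do. So $w\to v\to p$ and $v\notin Y_w$, and $Y_w$ is not a module of $T^w$, a contradiction.

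Hence $H-uw$ is $k$-strong for some $w\in W$. Then $(T^w,F+e')$ is optimal, and the tail $u$ of $e'$ has indegree $k+1$ in $T^w$. The pair $(X^*,Y_*)$ is still a witness for $e'$. If $(X,Y)$ is another, then $(X\cup X^*,Y\cap Y_*)$ is a cut of $T^w+F$ by Lemma~\ref{lem:uncross}(a). Since $w\notin Y_*$, it is also a cut of $T_0+F$. Thus $X\subseteq X^*$ and $|X|\le k-2$, so \eqref{eq:start} holds for the new pair.
\end{proof}

Fix $T_0,F_0,e,x_0$ as in Claim~\ref{clm:start}. Write $X_*,X^*,Y_*,Y^*$ for the extreme sets of $e$, and put $F=F_0-e$. By optimality,
\begin{equation}\label{eq:optimal}
\text{no pair }(T,F)\text{ with this set }F\text{ is admissible.}
\end{equation}
Put $\sigma(x_0)=d_{T_0}^+(x_0)-k+1$, and $\sigma(v)=d_{T_0}^+(v)-k$ for $v\ne x_0$. Then
\begin{equation}\label{eq:total}
0\le\sigma(v)\le t-1\quad(v\in V),\qquad \sigma(V)=\frac{n(t-1)}2+1.
\end{equation}

A {\bf state} $(T,x)$ consists of a spanning tournament $T$ of $D$ and a vertex $x$ such that
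\begin{itemize}
\item $d_T^+(x)=k+\sigma(x)-1$, and $d_T^+(v)=k+\sigma(v)$ for $v\ne x$;
\item $T+F+xy$ is $k$-strong for some $xy\in A(D)$.
\end{itemize}
By \eqref{eq:total}, all indegrees of $T$ are at least $k$, and $d_T^-(x)>k$.

We attach a pair $(P,R)$ to each state. If $T+F$ is not $k$-strong, its cuts are the witnesses for $xy$, and we put $(P,R)=(X^*(xy),Y_*(xy))$. Otherwise $\sigma(x)=0$ by \eqref{eq:optimal}, and we put $(P,R)=(\{x\},N_T^-(x))$. In both cases $(P,R)$ is a cut of $T$ of size $n-k+1$ with $x\in P$. The {\bf rank} of the state is $\alpha=|P|-1$. We have $d_T^+(x)\le k-1+\alpha$. Together with Lemma~\ref{lem:cut}, this gives
\begin{equation}\label{eq:rank}
\sigma(x)\le\alpha,\qquad \sigma(P)\le\binom\alpha2,\qquad P\text{ is a module of }T\text{ if }\alpha=1.
\end{equation}

An {\bf option} of the state is a vertex $z\in R$ with $xz\in A(D)$. For an option $z$, let $T_z$ be $T$ with $zx$ reversed.

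\begin{claim}\label{clm:move}
A state $(T,x)$ of rank $\alpha$ has at least $k-\alpha$ options. For each option $z$, the pair $(T_z,z)$ is a state; denote its pair by $(P_z,R_z)$ and its rank by $\alpha_z$. The sets $P_z$ are pairwise disjoint, and $P_z-z\subseteq N_T^+(x)$. Consequently
\begin{equation}\label{eq:sum}
\sum_z\alpha_z\le k-1+\sigma(x).
\end{equation}
\end{claim}

\begin{proof}
Only $k-1+\alpha$ vertices other than $x$ lie outside $R$, which gives the number of options. The arc $xz$ crosses every cut of $T+F$. So $T_z+F+zx=T+F+xz$ is $k$-strong, and $(T_z,z)$ is a state. We have $x\in R_z$, and hence $P_z-z\subseteq N_T^+(x)$. In particular, $P_z$ contains no other option.

Fix an option $y$. Whenever $\alpha_z\ge1$, the pair $(P_z,R_z)$ is a witness for $zx$ in $T+F+xy$. Since $d_T^-(x)>k$, Lemma~\ref{lem:uncross}(b) gives the disjointness.
\end{proof}

As $|X^*|\le k$, the digraph $D$ has an arc from $x_0$ to $Y_*$. So $(T_0,x_0)$ is a state, with pair $(X^*,Y_*)$ and rank $\alpha_0$, where $2\le\alpha_0\le k-1$. Starting from it, we repeatedly move to an option that gives the least rank.

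\begin{claim}\label{clm:descent}
This produces states $(T_0,x_0),\ldots,(T_r,x_r)$ of ranks $\alpha_0>\alpha_1>\cdots>\alpha_r=0$.
\end{claim}

\begin{proof}
Suppose first that $\alpha_0\ge k-2$. Then $|Y^*|\ge k-1$ by \eqref{eq:start}. Let $z$ be an option of $(T_0,x_0)$ with $\alpha_z\ge1$. In $T_0+F+x_0z$, the pairs $(X_*,Y^*)$ and $(P_z,R_z)$ are witnesses for opposite arcs. All indegrees of $T_z$ are at least $k$, so $|R_z|\ge3$ by the converse form of the inequality in Lemma~\ref{lem:cut}. Lemma~\ref{lem:uncross}(c) now gives $|X_*|+|P_z|\le k+1$. Hence every option has $\alpha_z\le k-3$.

Next let $(T,x)$ have rank $\alpha$ with $2\le\alpha\le k-3$. If no option gives a smaller rank, then $(k-\alpha)\alpha\le k-1+\sigma(x)$ by Claim~\ref{clm:move}. Thus
\[
2(\alpha-1)\le(\alpha-1)(k-1-\alpha)\le\sigma(x)\le\min\Bigl\{\alpha,\binom\alpha2\Bigr\},
\]
which is impossible.

Finally let $\alpha=1$ and $P=\{x,x'\}$. By \eqref{eq:rank}, $\sigma(P)=0$ and $P$ is a module, so $x'\to x$. Suppose that an option $z$ has $P_z=\{z,z'\}$. Then $x\to z'$, and hence $z\to x'\to z'$, although $P_z$ is a module of $T_z$. So no option gives rank $1$. There are at least $k-1$ options, and by \eqref{eq:sum} one of them gives rank $0$.
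\end{proof}

A state $(T,x)$ of rank $0$ is called {\bf free}. In a free state $\sigma(x)=0$ and $T+F$ is good. Its options are exactly the tails of the reversible arcs into $x$. There are at least $k$ of them, and $\sum_z\alpha_z\le k-1$. An option $z$ is {\bf free} if $\alpha_z=0$.

\medskip
\noindent\textbf{Case 1: $2\le t\le k+1$.}

Put $\omega(v)=1-\sigma(v)/(t-1)$. By \eqref{eq:total}, $\omega\ge0$ and $\omega(V)<n/2$.

Consider the states reachable from $(T_r,x_r)$ by moves to free options, and let $U$ be the set of their distinguished vertices. Then $\omega=1$ on $U$, and these moves reverse only arcs inside $U$. In such a state, let $h(v)$ be the number of out-neighbours of $v\in U$ in $U$, plus one if $v$ is the distinguished vertex. The moves preserve $h$, and $h(U)=\binom{|U|}2+1$. So some $x\in U$ has $h(x)\ge|U|/2$.

Take a reachable state $(T,x)$, and let $f$ be its number of free options. These are in-neighbours of $x$ in $U$, so $f\le|U|-h(x)\le h(x)$. Thus $x$ has at least $f-1$ out-neighbours in $U$. With sums taken over the options of $(T,x)$, this and Claim~\ref{clm:move} give
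\begin{equation}\label{eq:two}
\omega(V)\ge f+\sum_z\omega(z),\qquad \omega(V)\ge1+\sum_z\omega(P_z).
\end{equation}

A free option has $\omega(z)+\omega(P_z)=2$. We show that every other option satisfies
\begin{equation}\label{eq:weight}
\omega(z)+\omega(P_z)\ge3-\max\{0,\alpha_z-t+2\}.
\end{equation}
By \eqref{eq:rank}, $\omega(P_z)\ge\alpha_z+1-\binom{\alpha_z}2/(t-1)$. If $\alpha_z=1$, the left side of \eqref{eq:weight} is $3$. If $\alpha_z=2\le t-1$, it is at least $1/2+5/2$. If $3\le\alpha_z\le t-1$, it is at least $(\alpha_z+3)/2\ge3$. If $\alpha_z=t$, it is at least $t/2+1>1$. If $\alpha_z>t$, the right side is at most $0$. This proves \eqref{eq:weight}.

Since $\sum_z\alpha_z\le k-1$ and $2\le t\le k+1$, the maxima in \eqref{eq:weight} sum to at most $k+1-t$. Adding the two inequalities in \eqref{eq:two}, we obtain
\[
2\omega(V)\ge1+3k-(k+1-t)=n,
\]
a contradiction.

\medskip
\noindent\textbf{Case 2: $t\ge k+2$}, that is, $n\ge3k+2$.

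We use the freedom in Claim~\ref{clm:start}. Choose the optimal pair with $\Phi(T_0)$ minimum. Put
\[
s(v)=d_{T_0}^+(v)-k,\qquad L_0=\{v:s(v)=0\}.
\]
Choose $x_0\in X_*$ in $L_0$ if possible. Subject to this, choose it if possible to be the tail of a reversible arc of $T_0[L_0]$. Put $L=L_0-x_0=\{v:\sigma(v)=0\}$.

We may take $e=x_0x_1$, since this changes neither $T_0$, $F$ nor the extreme sets. Let $H=T_0+F_0$. An arc $g$ of $H$ is {\bf thin} if it has a witness and $|X^*(g)|\le k$. The arc $x_0x_1$ is thin, and so is $x_1x_0$ if $\alpha_1\ge1$. Moreover,
\begin{equation}\label{eq:first}
\alpha_0+\alpha_1\le k-1.
\end{equation}
This is clear if $\alpha_1=0$. Otherwise it follows from Lemma~\ref{lem:uncross}(c), because $|Y_*|\ge t+1>k+1$.

\begin{claim}\label{clm:balance}
The following hold.
\begin{enumerate}
\item[(a)] If $zv$ is a reversible arc of $T_0$ with $s(z)\ge s(v)+2$, then $vz\notin F_0$ and $zv$ has a witness in $H$.
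\item[(b)] Every set $S$ of $m$ vertices with $0<m<n$ has $s(S)\ge m(m-2k-1)/2+k$.
\item[(c)] If $zv\in A(T_0)$ has a witness in $H$ and $v\in L_0$, then $zv$ is thin.
\item[(d)] $k\ge4$.
\end{enumerate}
\end{claim}

\begin{proof}
If (a) fails, reverse $zv$, and replace $vz$ by $zv$ in $F_0$ if it occurs there. This gives an optimal pair with smaller $\Phi$. By (a) and Lemma~\ref{lem:arc}, $T_0$ is $k$-arc-strong, so (b) follows from \eqref{eq:score}.

For (c) and (d), we first show that there is no cut $(X,Y)$ of $T_0$ with $|X|,|Y|>k$ whose crossing arcs in $H$ all have the same tail $v\in L_0$. The head of such an arc dominates $X$ in $T_0$, and by (a) it has outdegree at most $k+1$. So its out-neighbourhood is exactly $X$. Two such heads would be nonadjacent. Hence $(X,Y)$ is a witness for a single arc of $F_0$, which is not short. This contradicts Claim~\ref{clm:short}.

In (c), a witness $(X,Y)$ has $X-z\subseteq N_{T_0}^+(v)$. If $|X|>k$, then equality holds, and $(X+v,Y-v)$ is a cut of the excluded kind, with sides of sizes $k+2$ and $t-1$.

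If $|X^*|=k$, then $\alpha_1=0$ by \eqref{eq:first}. So $x_1\in L_0$ and $N_{T_0}^+(x_1)=X^*$. Then $(X^*+x_1,Y_*-x_1)$ is a cut of the excluded kind. Thus $3\le|X^*|\le k-1$, which proves (d).
\end{proof}

From now on $(T,x)$ denotes the free state $(T_r,x_r)$. Let $M$ consist of the vertices with $s\le1$ and the tails of thin arcs.

\begin{claim}\label{clm:M}
The set $M$ contains $L$ and the tail of every reversible arc of $T$ with head in $L$. Moreover, $|M|\le3k-3$.
\end{claim}

\begin{proof}
Clearly $L\subseteq M$ and $x_0,x_1\in M$. By \eqref{eq:first}, $\alpha_1\le(k-2)/2$. If $r\ge2$, then Claim~\ref{clm:move} and \eqref{eq:rank} give $\alpha_2\le(k-1+\alpha_1)/(k-\alpha_1)<3$. Hence $s(x_i)\le\sigma(x_i)\le1$ for $i\ge2$, and all $x_i$ lie in $M$. Now let $zv$ be a reversible arc of $T$ with $v\in L$. If $zv\notin A(T_0)$, then $z$ is some $x_i$. Otherwise $z\in M$ by Claim~\ref{clm:balance}(a) and (c).

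To bound $|M|$, let $\Gamma(X)$ consist of $X$ and its out-neighbours in $H$. If $1\le|X|\le2k$, then $|\Gamma(X)|\ge|X|+k$; call such a set {\bf tight} if equality holds. It is the first side of a witness for an arc $zv$ exactly when it is tight, $z\in X$ and $v\notin\Gamma(X-z)$. In that case $X-z$ is empty or tight. If $X,X'$ are intersecting tight sets of at most $k$ vertices each, then
\[
|\Gamma(X\cup X')|+|\Gamma(X)\cap\Gamma(X')|=|X\cup X'|+|X\cap X'|+2k.
\]
Hence $X\cup X'$ and $X\cap X'$ are tight, and
\begin{equation}\label{eq:gamma}
\Gamma(X)\cap\Gamma(X')=\Gamma(X\cap X').
\end{equation}

Call the first side of a witness for a thin arc a {\bf block}. We show that the tails of thin arcs can be covered by disjoint blocks. For each such tail $z$, fix a thin arc $zv$ and put $C_z=X_*(zv)$. If another such tail $z'$ lies in $C_z$, then $C_{z'}\cap(C_z-z)$ is tight, so $C_{z'}\subseteq C_z-z$ by the minimality of $C_{z'}$. Process the tails in nondecreasing order of $|C_z|$. Then the current tail $z$ lies in no earlier set $C_{z'}$.

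Suppose that the union of the earlier sets is partitioned into blocks, and start with $X=C_z$. If $X$ meets one of these blocks $X'$, then $v\notin\Gamma(X')$ by \eqref{eq:gamma}, because $z\notin X'$. So $X\cup X'$ is again the first side of a witness for $zv$, and has at most $k$ vertices. Merging repeatedly, we get a partition into blocks that also covers $C_z$.

Thus some set $M'\supseteq M$ is partitioned into blocks and singletons with $s\le1$. At most $(k-1)|X|+1$ arcs leave a block $X$, so $s(X)\le\binom{|X|-1}2$ by \eqref{eq:score}. Suppose that $m=|M'|\ge3k-2$.

If $k\ge5$, the average of $s$ on each part is at most
\[
\frac1k\binom{k-1}2=\frac{k-3}2+\frac1k.
\]
The same bound then holds on the $3k-2$ vertices of $M'$ with least $s$. By Claim~\ref{clm:balance}(b), their average is at least $(k-3)/2+k/(3k-2)$. This is a contradiction, as $k^2>3k-2$.

If $k=4$, each option $z$ of $(T,x)$ has $\alpha_z\le3$. So $\sigma(P_z)<|P_z|$ by \eqref{eq:rank}, and $P_z$ meets $L$. Counting $x$ too, we get $|L|\ge5$, so $L$ meets at least two parts. Each part $X$ has $s(X)\le|X|$, and the inequality is strict if $X$ meets $L$. Hence $s(M')\le m-2$. But $s(M')\ge9$ if $m=10$, by Claim~\ref{clm:balance}(b), and $s(M')\ge m(m-9)/2\ge m$ if $m\ge11$, by \eqref{eq:score}.
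\end{proof}

\begin{claim}\label{clm:large}
Suppose that $|L|\ge2k-1$. Then $|L|=2k-1$ and $x_0\in L_0$. Moreover,
\begin{enumerate}
\item[(a)] no reversible arc of $T$ enters $L_0$ from outside;
\item[(b)] the fixed arcs inside $L_0$ have distinct heads;
\item[(c)] $T$ has at least two reversible arcs from $x_0$ to $L$.
\end{enumerate}
\end{claim}

\begin{proof}
Claim~\ref{clm:balance}(b) gives $|L_0|\le2k$. By \eqref{eq:score}, exactly $2k-1$ arcs of $T_0$ leave any set of $2k-1$ vertices of $L_0$. If such a set avoided $X_*$, it would have at least $k$ vertices in $Y^*$, and would send at least $3k$ arcs to $X_*$. Hence $|L_0\setminus X_*|\le2k-2$. So $X_*$ meets $L_0$, and $x_0\in L_0$ by its choice. It follows that $|L_0|=2k$ and $|X_*\cap L_0|\ge2$.

For $z\notin L_0$, Claim~\ref{clm:balance}(b) applied to $L_0+z$ gives $d_{T_0}^+(z)\ge2k$. The tail of a thin arc has outdegree at most $2k-1$. So, by Claim~\ref{clm:balance}(a) and (c), no reversible arc of $T_0$ enters $L_0$. Therefore all $x_i$ lie in $L_0$, and $T$ differs from $T_0$ only inside $L_0$. This gives (a).

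The arcs of $D$ leaving $L_0$ are thus those of $T_0$, and there are $k$ of them by \eqref{eq:score}. They have distinct tails, since $D$ is $k$-strong. In $D[L_0]$ these tails have outdegree at least $2k-2$, and the other vertices have outdegree $2k-1$. Hence there are at most $k$ fixed arcs inside $L_0$, and (b) holds.

Two vertices of $X_*\cap L_0$ are together the tails of at least $2k-2>k$ arcs of $T_0[L_0]$. By its choice, $x_0$ is therefore the tail of a reversible arc of $T_0[L_0]$. Since $\sigma(x_0)=1$, we have $x\ne x_0$ and $d_T^+(x_0)=d_{T_0}^+(x_0)+1$. This gives (c).
\end{proof}

For a set $J$ of options of $(T,x)$ and a tournament $T'$, put
\[
K_J(T')=\bigl(T'-\{yx:y\in J\}\bigr)+F.
\]
The next claim sets aside some arcs into $x$, so that one of them can be reversed later.

\begin{claim}\label{clm:J}
There is a set $J$ of free options such that $K_J(T)$ is good, and either $|J|=2$, or $J=\{y\}$ and $T$ has reversible arcs $wx$ and $wy$ for some vertex $w$.
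\end{claim}

\begin{proof}
If $y$ is a free option, then $K_{\{y\}}(T)$ is good. Indeed, a cut of this digraph is a cut of $T+F$ or of $T_y+F$, since $xy$ and $yx$ cannot both cross it. Let $f$ be the number of free options.

Suppose that $f\ge3$, and label three free options so that $y_2\to y_3\to y_1$. Assume that, for $i=2,3$, the digraph $K_{\{y_1,y_i\}}(T)$ has a cut $(X_i,Y_i)$ with $|X_i|\ge2$. By the first paragraph, the arcs of $T+F$ crossing it are exactly $y_1x$ and $y_ix$. In particular, $y_3\notin X_2$ and $y_2\notin X_3$. Also $X_2\cup X_3\subseteq N_T^+(x)\cup\{y_1,y_2,y_3\}$, so this union has at most $k+2\le n-k$ vertices. As $T+F$ is good,
\[
|X_2\cup X_3|+|(Y_2\cap Y_3)-x|\le n-k.
\]
Therefore $(X_2\cap X_3,Y_2\cup Y_3)$ has size at least $n-k+1$, and is a cut of $K_{\{y_1\}}(T)$. Hence $X_2\cap X_3=\{y_1\}$. Comparing sizes gives $Y_2\cup Y_3=N_T^-(y_1)+x$. Thus $y_3\in Y_2$, and $y_2y_3$ crosses $(X_2,Y_2)$, a contradiction. So we can take $J=\{y_1,y_2\}$ or $J=\{y_1,y_3\}$.

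Suppose that $f\le2$. At least $k-2\ge2$ options are not free. By \eqref{eq:sum} they all give rank $1$, except possibly one that gives rank $2$. For each of them, $P_z$ has at least two vertices in $L$, by \eqref{eq:rank}. Hence $|L|\ge1+f+2(k-f)\ge2k-1$. So Claim~\ref{clm:large} applies, and $f=2$.

Let $y'\to y$ be the free options, and let $z$ be an option with $P_z=\{z,z'\}$. Assume that there is no vertex $w$ as required for $J=\{y\}$. Then $y'y$ is fixed, and the option sets of $(T,x)$ and $(T_y,y)$ are disjoint. Both lie in $L_0$ and have at least $k$ vertices, so they cover $L_0$. Since $z'\in L_0$ and $x\to z'$, we get $z'\to y$. As $P_z$ is a module of $T_z$, also $z\to y$. This arc is fixed, since otherwise we could take $w=z$. Now $y'y$ and $zy$ contradict Claim~\ref{clm:large}(b).
\end{proof}

Fix such a set $J$, and write $K$ for $K_J$. Call a spanning tournament $T'$ of $D$ {\bf safe} if $K(T')$ is good and all indegrees and outdegrees of $T'$, except possibly $d_{T'}^+(x)$, are at least $k$. Choose a minimal set $U$ with $J+x\subseteq U\subseteq L$ that has the following property:
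\begin{quote}
for every $z\notin U$, there is a safe $T'$ with $d_{T'}^+(z)>k$ that agrees with $T$ on all arcs with an end in $U$.
\end{quote}
The set $L$ has this property, with $T'=T$, so $U$ exists.

\begin{claim}\label{clm:one}
Each $z\notin U$ is the tail of at most one reversible arc of $T$ with head in $U$.
\end{claim}

\begin{proof}
Take $T'$ for $z$ as above. Let $zv$ be reversible with $v\in U$, and let $T''$ be $T'$ with $zv$ reversed. We first show that $K(T'')$ is not good. Suppose that it is. If $v\notin J+x$, then $T''$ is safe and $d_{T''}^+(v)=k+1$, so $U-v$ contradicts the minimality of $U$. If $v=x$, put $\widehat T=T''$. If $v\in J$, let $\widehat T$ be $T''$ with $vx$ reversed. In both cases $\delta^0(\widehat T)\ge k$, and $\widehat T+F$ contains the good digraph $K(T'')$. So $\widehat T+F$ is $k$-strong, contrary to \eqref{eq:optimal}.

Thus there is a pair $(X,Y)$ of size at least $n-k+1$, with $|X|\ge2$, whose only crossing arc in $K(T')$ is $zv$. The set $X-z$ lies in $N_{T'}^+(v)$ if $v\ne x$, and in $N_{T'}^+(x)\cup J$ if $v=x$. So it has at most $k$ or $k+1$ vertices, respectively.

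Suppose that there are two such arcs $zv_1,zv_2$, with pairs $(X_1,Y_1),(X_2,Y_2)$. Then $|X_1\cup X_2|\le2k+2\le n-k$. Since $v_1\notin Y_2$ and $v_2\notin Y_1$, no arc of the good digraph $K(T')$ goes from $X_1\cup X_2$ to $Y_1\cap Y_2$. Hence
\[
|X_1\cup X_2|+|Y_1\cap Y_2|\le n-k.
\]
Put $C=(X_1\cap X_2)-z$ and $W=V\setminus(Y_1\cup Y_2)$. It follows that $|C|+|Y_1\cup Y_2|\ge n-k+1$, that is, $|W|\le k-1+|C|$. No arc of $K(T')$ goes from $C$ to $Y_1\cup Y_2$, so $|C|\le1$.

The vertex $z$ has at least $k+1$ out-neighbours in $T'$, all in $(W-z)\cup\{v_1,v_2\}$. This forces $C=\{c\}$, $|W|=k$ and $z\to c$. In $T'-\{yx:y\in J\}$, the out-neighbours of $c$ then lie in $W\setminus\{c,z\}$, which has $k-2$ vertices. But all outdegrees of this digraph are at least $k-1$, a contradiction.
\end{proof}

We can now finish Case 2. Put $m=|U|$. If $|J|=2$, then $m\ge3$. If $|J|=1$, the vertex $w$ of Claim~\ref{clm:J} lies in $U$ by Claim~\ref{clm:one}, and again $m\ge3$. If $m\ge2k-1$, then $U=L$ by Claim~\ref{clm:large}, and part (c) of that claim contradicts Claim~\ref{clm:one}. Hence $3\le m\le2k-2$.

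Each vertex $v$ is the head of at least $2k-1-d_T^+(v)$ reversible arcs of $T$. So at least $m(k-1)+1-\binom m2$ reversible arcs enter $U$ from outside. Their tails are distinct by Claim~\ref{clm:one}. By Claim~\ref{clm:M}, these tails and $U$ lie in $M$. Therefore
\[
|M|\ge m+m(k-1)+1-\binom m2=\frac{m(2k+1-m)}2+1\ge3k-2,
\]
which contradicts Claim~\ref{clm:M}.

Both cases are impossible. So an optimal pair has no extra arcs, and its tournament is $k$-strong. \hfill$\Box$

\section{Proof of Theorem \ref{thm:arc}}

Let $T$ be a spanning tournament of $D$ that minimizes $\Phi$. By Lemma~\ref{lem:degree}, $\delta^0(T)\ge k$. If $T$ is not $k$-arc-strong, then Lemma~\ref{lem:arc} with $H=D$ gives a reversible arc $qp$ with $d_T^+(q)\ge d_T^+(p)+2$. Reversing it decreases $\Phi$, a contradiction. \hfill$\Box$

\section{Conclusion}

A semicomplete digraph of order at least $2k+1$ with $\delta^0\ge2k-1$ has a $k$-strong orientation whenever it is $k$-strong, and a $k$-arc-strong orientation whenever it is $k$-arc-strong. The proof of Theorem~\ref{thm:arc} gives a polynomial algorithm, because it uses only path reversals that decrease $\Phi$, and $\Phi\le n^3$. The proof of Theorem~\ref{thm:main} uses extremal choices and a family of states whose size we have not bounded.

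\begin{question}
Can the tournament in Theorem~\ref{thm:main} be found in polynomial time when $k$ is part of the input?
\end{question}

\begin{thebibliography}{99}

\bibitem{BJJ98} J.~Bang-Jensen and T.~Jord\'an, Adding and reversing arcs in semicomplete digraphs, \emph{Combin. Probab. Comput.} 7 (1998), 17--25.

\bibitem{BJJ10} J.~Bang-Jensen and T.~Jord\'an, Spanning 2-strong tournaments in 3-strong semicomplete digraphs, \emph{Discrete Math.} 310 (2010), 1424--1428.

\bibitem{BJW} J.~Bang-Jensen and S.~Wei, Degree conditions for $k$-strong orientations of digraphs, arXiv:2609.36551 (2026).

\bibitem{BJY} J.~Bang-Jensen and A.~Yeo, Making a tournament $k$-arc-strong by reversing or deorienting arcs, \emph{Discrete Appl. Math.} 136 (2004), 161--171.

\bibitem{FJ} A.~Frank and T.~Jord\'an, Minimal edge-coverings of pairs of sets, \emph{J. Combin. Theory Ser. B} 65 (1995), 73--110.

\bibitem{Guo} Y.~Guo, Spanning local tournaments in locally semicomplete digraphs, \emph{Discrete Appl. Math.} 79 (1997), 119--125.

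\bibitem{Hakimi} S.~L.~Hakimi, On the degrees of the vertices of a directed graph, \emph{J. Franklin Inst.} 279 (1965), 290--308.

\bibitem{Jackson} B.~Jackson, Some remarks on arc-connectivity, vertex splitting, and orientation in graphs and digraphs, \emph{J. Graph Theory} 12 (1988), 429--436.

\bibitem{Mader} W.~Mader, Minimal $n$-fach zusammenh\"angende Digraphen, \emph{J. Combin. Theory Ser. B} 38 (1985), 102--117.

\bibitem{NW} C.~St.~J.~A.~Nash-Williams, On orientations, connectivity and odd-vertex-pairings in finite graphs, \emph{Canad. J. Math.} 12 (1960), 555--567.

\bibitem{Thomassen} C.~Thomassen, Configurations in graphs of large minimum degree, connectivity, or chromatic number, \emph{Ann. New York Acad. Sci.} 555 (1989), 402--412.

\bibitem{WQY} Wang, Qi and Yan, \emph{Discrete Math.} 347 (2024); result as quoted in \cite{BJW}.

\bibitem{ZBZY2} J.~Zhou, J.~Bang-Jensen, T.~Zhou and J.~Yan, Highly connected spanning oriented subdigraphs in generalizations of semicomplete digraphs, arXiv:2607.17150 (2026).

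\bibitem{ZBZY} T.~Zhou, J.~Bang-Jensen, J.~Zhou and J.~Yan, $k$-arc-strong orientations of semicomplete digraphs, arXiv:2607.17116 (2026).

\end{thebibliography}

\end{document}
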